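\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\bbB}{\mathbb B}
\newcommand{\gv}{{\tt g}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
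\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}

\title[Plush functions on free open sets]{Plurisubharmonic noncommutative functions on arbitrary free open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a noncommutative (nc) function plurisubharmonic (plush) if, in each matrix size, its quadratic forms are plurisubharmonic in the classical sense. We prove that on any free open set the plush functions are exactly the composites of one explicit convex function with analytic nc functions. Continuity is not assumed, so plush functions are automatically real analytic. The set need not be connected, be uniformly open, or contain a scalar point. Such a factorization was previously known for rational functions near the origin, and for uniformly real analytic functions on connected uniformly open sets containing the origin. We also show that both factors can be chosen rational whenever the plush function is rational.
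\end{abstract}

\maketitle

\section{Introduction}
This article proves a factorization theorem (Theorem \ref{t:main-intro}) for all plurisubharmonic free noncommutative (nc) functions, and a rational version (Theorem \ref{t:rat-intro}) valid throughout the free skew field. Dym, Helton, Klep, McCullough and Vol\v{c}i\v{c} \cite{DHKMV} showed that an nc rational function that is regular and plurisubharmonic near $0$ is a convex function of analytic ones. Pascoe \cite{Pas20} replaced rationality by uniform real analyticity. Both arguments start from an expansion at the origin. Here we start from the sub-mean value inequality alone, and real analyticity is part of the conclusion.

\subsection{Notation and terminology}
Let $M_n(\C)^\gv$ be the space of $\gv$-tuples $X=(X_1,\dots,X_\gv)$ of $n\times n$ matrices, normed by $\max_j\|X_j\|$. Adjoints, direct sums and products with a fixed matrix are formed coordinatewise. A \df{free open set} is a sequence $\Omega=(\Omega(n))_n$ of open sets $\Omega(n)\subseteq M_n(\C)^\gv$, not all empty, that is closed under direct sums and under $X\mapsto U^*XU$ for unitary $U$.

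For a vector space $\cE$ write $\cE^n=\cE\otimes\C^n$. A scalar $n\times m$ matrix $S$ acts from $\cE^m$ to $\cE^n$ as $I\otimes S$, and a linear map $A$ defined on $\cE$ acts on $\cE^n$ as $A\otimes I$. We omit the identity factors. Matrix units are denoted $E_{ij}$.

Let $\cE,\cF$ be Hilbert spaces, and let $q$ assign a bounded operator $q(X):\cE^n\to\cF^n$ to each $X\in\Omega(n)$. We say $q$ \df{respects intertwinings} if $XS=SY$ implies $q(X)S=Sq(Y)$ for $X,Y\in\Omega$. If $q$ is also holomorphic on each $\Omega(n)$, it is an \df{analytic nc function}.

A \df{symmetric nc function} on $\Omega$ with coefficient space $\cE$ assigns a bounded selfadjoint operator $f(X)$ on $\cE^n$ to each $X\in\Omega(n)$, subject to
\[
 f(X\oplus Y)=f(X)\oplus f(Y),\qquad f(U^*XU)=U^*f(X)U\quad (U\text{ unitary}).
\]
It is \df{plurisubharmonic}, or \df{plush}, if for every $n$ and $y\in\cE^n$ the function
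\begin{equation}\label{e:quad}
 X\mapsto \ip{f(X)y}{y}
\end{equation}
is plurisubharmonic on $\Omega(n)$. That is, it is upper semicontinuous and satisfies the sub-mean value inequality on each closed affine complex disc in $\Omega(n)$. For smooth $f$ this means that the complex Hessian is positive semidefinite, which is the definition in \cite{DHKMV,Pas20}. We call $f$ \df{locally bounded above} if each function \eqref{e:quad} is bounded above on compact subsets of $\Omega(n)$. No uniformity in $n$ is required. Convexity of an operator-valued function refers to the semidefinite order $\preceq$.

A single convex function will serve as the outer factor. Given Hilbert spaces $\cH_+,\cH_-$ and an operator
\begin{equation}\label{e:Q}
 Q=\mat{T&v\\ w&u}:\cH_-^n\oplus\cE^n\to\cH_+^n\oplus\cE^n,\qquad \|T\|<1,
\end{equation}
put
\begin{equation}\label{e:phi}
 \varphi(Q)=u+u^*+\mat{v\\ w^*}^*\mat{I&-T\\-T^*&I}^{-1}\mat{v\\ w^*}.
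\end{equation}
Completing the square gives, for $y\in\cE^n$,
\begin{align}
 \ip{\varphi(Q)y}{y}
 &=\max_{k\in\cH_+^n,\ h\in\cH_-^n}\big(2\re\ip{Q(h,y)}{(k,y)}-\|k\|^2-\|h\|^2\big)\label{e:max1}\\
 &=\max_{h\in\cH_-^n}\big(\|Th+vy\|^2-\|h\|^2+2\re\ip{wh+uy}{y}\big).\label{e:max2}
\end{align}
The expression maximized in \eqref{e:max1} is real affine in $Q$. Hence $\varphi$ is convex on the set $\|T\|<1$, for every $n$.

\subsection{Rational functions without a base point}\label{ss:rat}
An nc rational expression in $x=(x_1,\dots,x_\gv)$, or in $x$ and $x^*$, is evaluated at those tuples for which all the required inverses exist. We consider only expressions with nonempty domain. Two are identified if they agree wherever both are defined. The equivalence classes are the \df{nc rational functions}, and they form the free skew field \cite{Coh,KVV12}. A rational function of $x$ alone is \df{analytic}.

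The domain of an expression is a free open set, and it is dense in $M_n(\C)^\gv$ whenever it meets $M_n(\C)^\gv$. Passing to a common multiple of the matrix sizes shows that it meets every free open set, and that two expressions agreeing on a free open set define the same rational function.

Each symmetric $\ell\times\ell$ matrix $r$ of nc rational functions in $x,x^*$ can be written
\begin{equation}\label{e:real}
 r=c^*L^{-1}c,\qquad L(x)=K-\Lambda_B(x)-\Lambda_B(x)^*,\qquad \Lambda_B(x)=\sum_jB_jx_j .
\end{equation}
Here $K=K^*$ and the $B_j$ are $d\times d$, the matrix $c$ is $d\times\ell$, and $L$ is invertible over the free skew field. Indeed, from a linear representation $r=c_2^*L_0^{-1}c_1$ \cite{Coh} one passes to $L=\smat{0&L_0\\ L_0^*&0}$ and $c=2^{-1/2}\smat{c_1\\ c_2}$. The matrix $K$ may be singular. We evaluate by $\Lambda_B(X)=\sum B_j\otimes X_j$. The set $\dom L$ on which $L(X)$ is invertible has the properties of a domain listed above.

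\begin{example}
Let $p=x_1x_2-x_2x_1$ and $r=1-(1-pp^*)^{-1}$. On the free open set $\{X:p(X)p(X)^*\succ I\}$ we have $r=\varphi\big(\smat{p^{-1}&0\\1&0}\big)$, so $r$ is plush there by Theorem \ref{t:main-intro}. This set has no scalar points. Moreover, $r$ is plush on no free open set containing a scalar point $\lambda$, since its trace is nonconstant near $\lambda\oplus\lambda$ and has a local maximum there. Thus no translation brings $r$ within the scope of \cite{DHKMV}.
\end{example}

\subsection{Main results}

\begin{theorem}\label{t:main-intro}
For a symmetric nc function $f$ on a free open set $\Omega$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f$ is plush.
\item $f$ is locally bounded above, and
\begin{equation}\label{e:jensen}
 f(V^*ZV)\preceq V^*f(Z)V
\end{equation}
whenever $Z,V^*ZV\in\Omega$ and $V$ is an isometry whose range is invariant for $Z$ or for $Z^*$.
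\item There are Hilbert spaces $\cH_\pm$ and an analytic nc function $q=\smat{T&v\\ w&u}$ on $\Omega$, with values of the form \eqref{e:Q}, such that $f=\varphi\circ q$ on all of $\Omega$.
\end{enumerate}
\end{theorem}

For $Z\in M_m(\C)^\gv$, let $\bbB_\ve(Z)$ consist of all $X\in M_{mk}(\C)^\gv$, $k\ge1$, with $\|X-Z^{\oplus k}\|<\ve$.

\begin{cor}\label{c:analytic}
A plush nc function $f$ is real analytic on each $\Omega(n)$. If $\bbB_\ve(Z)\subseteq\Omega$ and $f\preceq CI$ on $\bbB_\ve(Z)$, then $f$ is uniformly real analytic at $Z$: for some $\delta>0$ there is a bounded analytic nc function $\widetilde f$ of $2\gv$ variables on $\bbB_\delta((Z,Z^*))$ with $f(X)=\widetilde f(X,X^*)$ on $\bbB_\delta(Z)$.
\end{cor}

\begin{cor}\label{c:liouville}
Suppose each nonempty $\Omega(n)$ is the complement of a proper analytic subset of $M_n(\C)^\gv$. Then every plush nc function on $\Omega$ equals $u+u^*+v^*v+ww^*$ for some analytic nc functions $u,v,w$ on $\Omega$.
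\end{cor}

When $\cE$ and $\cH_\pm$ are finite dimensional, $\varphi$ is a convex rational function of the entries of $Q$ and their adjoints. The second main result says that this case accounts for all plush rational functions.

\begin{theorem}\label{t:rat-intro}
Let $r$ be as in \eqref{e:real}. If $r$ is plush on a free open set $\Omega\subseteq\dom L$, then $r=\varphi\circ q$ for an $(a_++\ell)\times(a_-+\ell)$ matrix $q=\smat{T&v\\ w&u}$ of analytic nc rational expressions, where $0\le a_\pm\le d$ and $\|T(X)\|<1$ for all $X\in\Omega\cap\dom q$.

Conversely, if $r=\varphi\circ q$ for a matrix $q$ of analytic nc rational expressions, and $\|T(X)\|<1$ for one $X\in\dom q$, then $r$ is plush on some free open set.
\end{theorem}

\subsection{Background and motivation}
Plush polynomials were classified by Greene, Helton and Vinnikov \cite{GHV} and Greene \cite{Gre}. The main theorem of \cite{DHKMV} is the case of Theorem \ref{t:rat-intro} in which $\ell=1$ and $\Omega$ is a ball about $0$; see Remark \ref{r:origin}. One aim of that paper was to decide when a matrix inequality becomes convex after an analytic change of variables. By Theorem \ref{t:main-intro} and a Schur complement, for any plush $f$ the inequality $f(X)\prec0$ is a linear operator inequality in $q(X)$, on the whole of $\Omega$.

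The closest earlier result is \cite[Theorem 1.1]{Pas20}, and formula \eqref{e:phi} is taken from there. Pascoe proves the factorization when $f$ is uniformly real analytic and $\Omega$ is connected, uniformly open and contains $0$. Theorem \ref{t:main-intro} removes all four hypotheses. He also obtains Corollary \ref{c:liouville} for everywhere defined uniformly real analytic $f$. His further results in that setting, on uniqueness of the factorization and on propagation of plushness from a neighborhood of $0$, are not treated here. Condition (ii) is a version of $\Gamma$-convexity \cite{JKMMP}, with $\Gamma$ the list of analytic monomials and their adjoints. For uniformly real analytic functions, the equivalence of that notion with plushness appears in \cite{Pas26}.

Automatic analyticity of matrix convex functions goes back to Kraus \cite{Kra}. In several nc variables it is due to Pascoe and Tully-Doyle \cite{PTD}, who extended the butterfly realization of Helton, McCullough and Vinnikov \cite{HMV}. Their method takes as input analyticity along real line segments, which the sub-mean value inequality does not directly provide. Corollary \ref{c:analytic} is the plurisubharmonic counterpart of these theorems. None of the results cited in the preceding paragraphs is used in its proof.

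Several of our tools have familiar sources. The relation between convexity and compression inequalities is that of Davis \cite{Dav} and Hansen and Pedersen \cite{HP}. The function $F$ of Section \ref{sec:prelim} is modeled on the operator perspective \cite{Eff,ENG}. Triangular perturbations and angular operators are both used in \cite{DHKMV}. Building a space from a kernel of first derivatives recalls Kor\'anyi's proof of L\"owner's theorem \cite{Kor}, although our kernel is indefinite.

\subsection{Readers' guide}
Section \ref{sec:prelim} shows that a plush function depends convexly, and then differentiably, on the inner product of $\C^n$. In Section \ref{sec:krein} the resulting derivative defines an indefinite Hermitian form. Each point of $\Omega$ splits this form into a positive and a negative part, and openness of $\Omega$ forces all the splittings to give the same topology. In Section \ref{sec:main} the function $q$ is read off from these splittings, and Theorem \ref{t:main-intro} and its corollaries follow. Section \ref{sec:rat} contains the proof of Theorem \ref{t:rat-intro}.

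\section{Preliminaries on plush functions}\label{sec:prelim}
Let $f$ be a symmetric nc function on a free open set $\Omega$. This section isolates a local form of \eqref{e:jensen} and derives from it the little regularity that is needed later.

\subsection{A local Jensen inequality}
Say $f$ has the \df{local Jensen property} if for all $X\in\Omega(n)$ and $Y\in\Omega(m)$ there is a $\delta>0$ for which the following holds. If $\|Z-X\oplus Y\|<\delta$, and $V:\C^n\to\C^{n+m}$ is an isometry with $\|V-\smat{I\\0}\|<\delta$ whose range is invariant for $Z$ or for $Z^*$, then $Z,V^*ZV\in\Omega$ and \eqref{e:jensen} holds.

\begin{lemma}\label{l:jensen}
Each of conditions {\rm(i)} and {\rm(ii)} of Theorem \ref{t:main-intro} implies that $f$ is locally bounded above and has the local Jensen property.
\end{lemma}

\begin{proof}
For (ii) this is clear, as $\Omega$ is open. Assume (i). Upper semicontinuity gives the upper bounds. Complete $V$ to a unitary $U$ close to $I$. If $\rng V$ is invariant for $Z$, then $U^*ZU=Z(1)$, where
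\[
 Z(\zeta)=\mat{X'&\zeta H\\0&Y'},\qquad X'=V^*ZV,
\]
and $X',Y',H$ are close to $X,Y,0$. For small $\delta$ we thus have $X',Y'\in\Omega$, and $Z(\zeta)\in\Omega$ for $|\zeta|\le1$. If $|\zeta|=1$, then $Z(\zeta)$ is conjugate to $Z(1)$ by the unitary $\zeta I\oplus I$, so the upper left block of $f(Z(\zeta))$ is $V^*f(Z)V$. At $\zeta=0$ that block is $f(X')$. The sub-mean value inequality now gives \eqref{e:jensen}. If $\rng V$ is invariant for $Z^*$, use lower triangular matrices.
\end{proof}

For the rest of this section and throughout Section \ref{sec:krein}, we assume only that $f$ has the local Jensen property.

\subsection{Two convexity properties}
For $X\in\Omega(n)$ and positive definite $G\in M_n(\C)$ near $I$, define
\[
 X_G=G^{1/2}XG^{-1/2},\qquad F(X,G)=G^{1/2}f(X_G)G^{1/2}.
\]
The function $F$ respects direct sums and unitary conjugation of pairs $(X,G)$. By polar decomposition, for $R$ near $I$,
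\begin{equation}\label{e:polar}
 F(X,R^*R)=R^*f(RXR^{-1})R .
\end{equation}

\begin{lemma}\label{l:convex}
Given $X^0,Y^0\in\Omega$, there is a $\delta>0$ such that, whenever $\|X-X^0\|<\delta$ and $\|Y-Y^0\|<\delta$,
\begin{enumerate}[\rm(a)]
\item $G\mapsto F(X,G)$ is convex on $\{G=G^*:\|G-I\|<\delta\}$;
\item $H\mapsto f\big(\smat{X&H\\0&Y}\big)$ is convex on $\{H:\|H\|<\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le\lambda\le1$ let $O$ be the unitary $\smat{\sqrt\lambda\, I&-\sqrt{1-\lambda}\,I\\ \sqrt{1-\lambda}\,I&\sqrt\lambda\, I}$.

(a) Let $G=\lambda G_1+(1-\lambda)G_2$ and put
\[
 Z=X_{G_1}\oplus X_{G_2},\qquad V=\mat{\sqrt\lambda\,G_1^{1/2}\\ \sqrt{1-\lambda}\,G_2^{1/2}}G^{-1/2}.
\]
Then $V$ is an isometry and $ZV=VX_G$. The pair $(O^*ZO,O^*V)$ is close to $(X^0\oplus X^0,\smat{I\\0})$, uniformly in $\lambda$. Hence $f(X_G)\preceq V^*f(Z)V$. Multiplying on both sides by $G^{1/2}$ gives $F(X,G)\preceq\lambda F(X,G_1)+(1-\lambda)F(X,G_2)$.

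(b) Let $Z^i=\smat{X&H^i\\0&Y}$ for $i=1,2$, and let $H=\lambda H^1+(1-\lambda)H^2$. Then
\[
 Z=O^*(Z^1\oplus Z^2)O=\mat{X&H&0&H'\\0&Y&0&0\\0&H'&X&H''\\0&0&0&Y}
\]
with $\|H'\|,\|H''\|<\delta$. The first three summands span an invariant subspace for $Z$. Call the restriction $Z'$. The first two summands span an invariant subspace for $Z'^*$. Apply the local Jensen property at $(X^0\oplus Y^0\oplus X^0,Y^0)$ and then at $(X^0\oplus Y^0,X^0)$. It follows that $f\big(\smat{X&H\\0&Y}\big)$ is dominated by the compression of $f(Z)$ to the first two summands, which is $\lambda f(Z^1)+(1-\lambda)f(Z^2)$.
\end{proof}

\subsection{The derivative of $F$}

\begin{lemma}\label{l:diff}
For $X\in\Omega(n)$ and $y\in\cE^n$, the function $G\mapsto\ip{F(X,G)y}{y}$ is differentiable at $I$.
\end{lemma}

\begin{proof}
A convex function of finitely many real variables is differentiable at any point where its two-sided partial derivatives exist \cite[Theorem 25.2]{Roc}. So fix $P=P^*$, let $\psi(s)=\ip{F(X,I+sP)y}{y}$, and write the right and left derivatives of this convex function at $0$ as $\alpha+\beta$ and $\alpha-\beta$. We must show $\beta=0$.

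For small selfadjoint $A\in M_2(\C)$ and $a\in\C^2$, diagonalizing $A$ gives
\[
 \ip{F(X\otimes I_2,I+P\otimes A)(y\otimes a)}{y\otimes a}=\ip{\psi(A)a}{a}.
\]
By Lemma \ref{l:convex}(a), $A\mapsto\psi(A)$ is convex near $0$. Hence
\[
 \lim_{\ve\downarrow0}\ve^{-1}\big(\psi(\ve A)-\psi(0)I\big)=\alpha A+\beta|A|
\]
is convex on the space of all selfadjoint $2\times2$ matrices. At $A=\smat{0&1\\1&\tau}$ its upper left entry is $2\beta/\sqrt{\tau^2+4}$. A bounded convex function of $\tau\in\mathbb R$ is constant, so $\beta=0$.
\end{proof}

For $P=P^*$, let $D(X)[P]$ be the weak operator derivative of $F(X,I+sP)$ at $s=0$. Convexity gives, for small $s>0$,
\begin{equation}\label{e:sandwich}
 \frac{F(X,I)-F(X,I-sP)}{s}\preceq D(X)[P]\preceq\frac{F(X,I+sP)-F(X,I)}{s}.
\end{equation}
Thus $D(X)[P]$ is a bounded selfadjoint operator. It is real linear in $P$ by Lemma \ref{l:diff}, and we extend it complex linearly to $M_n(\C)$. For $X\in\Omega(n)$, $Y\in\Omega(m)$ and an $n\times m$ matrix $P$, let $D(X,Y)[P]$ be the upper right block of $D(X\oplus Y)\big[\smat{0&P\\0&0}\big]$.

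\begin{prop}\label{p:D}
Let $X,Y,W,X^1,\dots,X^k\in\Omega$.
\begin{enumerate}[\rm(a)]
\item $D(X,X)=D(X)$ and $D(X,Y)[P]^*=D(Y,X)[P^*]$. For a block matrix $(P_{ij})$,
\[
 D(X^1\oplus\dots\oplus X^k)[(P_{ij})]=\big(D(X^i,X^j)[P_{ij}]\big)_{i,j}.
\]
\item If $XP=PY$, then $D(X,Y)[P]=f(X)P$.
\item If $XS=SW$, then $D(W)[S^*S]\preceq S^*f(X)S$.
\item If $X^*S=SW^*$ and $Sy=0$, then $\ip{D(W)[S^*S]y}{y}\ge0$.
\item If $Z_t=\smat{X&tH\\0&Y}$ with $t$ real, then $D(Z_t)[P]\to D(Z_0)[P]$ weakly as $t\to0$, for every $P$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Like $F$, the map $(X,P)\mapsto D(X)[P]$ respects direct sums and unitary conjugation. Hence $D(X\otimes I_2)[P\otimes A]=D(X)[P]\otimes A$ for selfadjoint $A$, and so for all $A$. This gives $D(X,X)=D(X)$.

By linearity it suffices to prove the block formula when only one $P_{ij}$ is nonzero. Splitting off the other summands settles the case $i=j$ and reduces the case $i\ne j$ to $k=2$, $(i,j)=(1,2)$. Conjugation by $\zeta I\oplus I$, $|\zeta|=1$, fixes $X^1\oplus X^2$ and multiplies $(P_{ij})$ by $\zeta$. So only the upper right block of the left side can be nonzero, as required. The formula for the adjoint now follows from $D(X\oplus Y)[P]^*=D(X\oplus Y)[P^*]$.

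(b) Suppose $N$ commutes with $Z\in\Omega$. Differentiating \eqref{e:polar} along $R=I+sN$, with the help of Lemma \ref{l:diff}, gives $D(Z)[N+N^*]=f(Z)N+N^*f(Z)$. The same holds for $iN$, so $D(Z)[N]=f(Z)N$. Take $Z=X\oplus Y$ and $N=\smat{0&P\\0&0}$.

(c) For small $t>0$, let $G=I+t^2S^*S$ and let $V$ be the isometry $\smat{I\\ tS}G^{-1/2}$. Then $(W\oplus X)V=VW_G$. The local Jensen property gives $F(W,G)\preceq f(W)+t^2S^*f(X)S$. Subtract $f(W)$, divide by $t^2$ and let $t\to0$.

(d) With the same $G$ and $V$, the range of $V$ is now invariant for $(W\oplus X)^*$, and $V^*(W\oplus X)V=W_{G^{-1}}$. Therefore
\[
 F(W,G^{-1})\preceq G^{-1}\big(f(W)+t^2S^*f(X)S\big)G^{-1}.
\]
Since $Sy=0$, we have $G^{-1}y=y$, and so $\ip{F(W,G^{-1})y}{y}\le\ip{F(W,I)y}{y}$. As $G^{-1}=I-t^2S^*S+O(t^4)$, the claim follows from Lemma \ref{l:diff}.

(e) Fix $G$ near $I$ and take its Cholesky factorization $G=R^*R$, with $R$ upper triangular and near $I$. Then
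\[
 RZ_tR^{-1}=\mat{X'&H^0+tH^1\\0&Y'},
\]
where $X',Y',H^0,H^1$ do not depend on $t$, and $X',Y',H^0$ are near $X,Y,0$. By \eqref{e:polar} and Lemma \ref{l:convex}(b), $t\mapsto F(Z_t,G)$ is convex, hence weakly continuous, near $t=0$. Now let $P=P^*$. By Lemma \ref{l:convex}(a), \eqref{e:sandwich} holds at $Z_t$ for all small $s>0$, uniformly for small $t$. Let $t\to0$ and then $s\to0$. The general case follows by linearity.
\end{proof}

\section{The Krein space of a plush function}\label{sec:krein}
In this section $D$ is used to define a Hermitian form. The goal is Theorem \ref{t:krein}, which completes the form to a difference of two Hilbert space inner products.

\subsection{A Hermitian form}
Let $\cV$ be the vector space generated by symbols $(W,s,y)$, where $W\in\Omega(m)$ for some $m$, $s$ is a $1\times m$ matrix and $y\in\cE^m$. The relations are bilinearity in $(s,y)$ and
\begin{equation}\label{e:sum}
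 (W,s,y)+(W',s',y')=\big(W\oplus W',\mat{s&s'},y\oplus y'\big).
\end{equation}
If $S$ has rows $s_1,\dots,s_n$, let $(W,S,y)\in\cV^n$ have coordinates $(W,s_i,y)$. Relation \eqref{e:sum} persists for these triples, so every element of $\cV^n$ is a single triple. Note that $R(W,S,y)=(W,RS,y)$ for a scalar matrix $R$.

Define a linear map $\pi:\cV\to\cE$ and a Hermitian form on $\cV$ by
\begin{equation}\label{e:form}
 \pi(W,s,y)=sy,\qquad
 \big[(W,s,y),(W',s',y')\big]=\ip{D(W',W)[s'^*s]\,y}{y'}.
\end{equation}
The form is well defined by Proposition \ref{p:D}(a). Extend it to $\cV^n$ by summing over coordinates. Then \eqref{e:form} holds with matrices $S,S'$ in place of $s,s'$, and $[Rz,z']=[z,R^*z']$.

Let $\cV_0=\ker\pi$. For $X\in\Omega(n)$, put
\begin{align*}
 \cN(X)&=\{(W,S,y)\in\cV^n: XS=SW\},\qquad \cN_0(X)=\cN(X)\cap\cV_0^n,\\
 \cP(X)&=\{(W,S,y)\in\cV^n: X^*S=SW^*,\ Sy=0\}.
\end{align*}
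These are subspaces, by \eqref{e:sum}. For $y\in\cE^n$, let $\iota_Xy=(X,I,y)$. Thus $\iota_Xy\in\cN(X)$ and $\pi\iota_Xy=y$.

\begin{lemma}\label{l:signs}
Let $X,Y\in\Omega$.
\begin{enumerate}[\rm(a)]
\item $[z,z]\le\ip{f(X)\pi z}{\pi z}$ for $z\in\cN(X)$, with equality if $z=\iota_Xy$.
\item The form is nonpositive on $\cN_0(X)$ and nonnegative on $\cP(X)$, and these two subspaces are orthogonal for it.
\item If $XR=RY$, then $R\,\cN(Y)\subseteq\cN(X)$. If $X^*R=RY^*$, then $R\,\cP(Y)\subseteq\cP(X)$.
\item For each sufficiently small matrix $R$ of the appropriate size there are $Z,Z'\in\Omega$ such that
\[
\begin{aligned}
 (a+Rb,b)&\in\cN(Z)&&\text{for all }a\in\cN(X),\ b\in\cN(Y),\\
 (a+Rb,b)&\in\cP(Z')&&\text{for all }a\in\cP(X),\ b\in\cP(Y).
\end{aligned}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) and the signs in (b) follow from Proposition \ref{p:D}(b)--(d). Suppose $XS=SW$, $Sy=0$ and $X^*S'=S'W'^*$. Then $W'S'^*S=S'^*SW$, so Proposition \ref{p:D}(b) gives
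\[
 [(W,S,y),(W',S',y')]=\ip{f(W')S'^*Sy}{y'}=0.
\]
Part (c) is immediate. For (d), let $M=\smat{I&R\\0&I}$, and define $Z=M(X\oplus Y)M^{-1}$ and $Z'^*=M(X\oplus Y)^*M^{-1}$. Both $Z$ and $Z'$ lie in $\Omega$ for small $R$. Apply (c) to the two block columns of $M$.
\end{proof}

\begin{theorem}\label{t:krein}
There are Hilbert spaces $\cH_\pm$ and a linear map $z\mapsto(z_+,z_-)$ from $\cV_0$ onto a dense subspace of $\cH_+\oplus\cH_-$ such that
\[
 [z,z']=\ip{z_+}{z'_+}-\ip{z_-}{z'_-}.
\]
Moreover, for each $X\in\Omega(n)$ the set $\{b_-:b\in\cN_0(X)\}$ is dense in $\cH_-^n$, and there is an operator $T(X):\cH_-^n\to\cH_+^n$ with $\|T(X)\|<1$ such that $b_+=T(X)b_-$ for all $b\in\cN_0(X)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The splitting at one point}
Fix $X\in\Omega(n)$.

\begin{lemma}\label{l:approx}
For each $z\in\cV_0^n$ there are $p_t\in\cP(X)$ and $b_t\in\cN_0(X)$, defined for small $t>0$, such that as $t\downarrow0$ the numbers $[p_t,p_t]$ and $[b_t,b_t]$ stay bounded, and $[p_t+b_t,z']\to[z,z']$ for all $z'\in\cV^n$.
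\end{lemma}

\begin{proof}
Write $z=(W,S,y)$, so that $Sy=0$. Put
\[
 W_t=\mat{X&t(XS-SW)\\0&W},\qquad \widehat y=0\oplus y,
\]
and
\[
 p_t=\big(W_t,\mat{-t^{-1}I&0},\widehat y\big),\qquad b_t=\big(W_t,\mat{t^{-1}I&S},\widehat y\big).
\]
Since $\mat{I&0}W_t^*=X^*\mat{I&0}$ and $\mat{t^{-1}I&S}W_t=X\mat{t^{-1}I&S}$, we have $p_t\in\cP(X)$ and $b_t\in\cN_0(X)$. Their sum is
\begin{equation}\label{e:zt}
 z_t=\big(W_t,\mat{0&S},\widehat y\big).
\end{equation}
Apply Proposition \ref{p:D}(e) and (a) to $W_t$ and to $W_t\oplus W'$, where $z'=(W',S',y')$. This gives $[z_t,z_t]\to[z,z]$ and $[z_t,z']\to[z,z']$. Since $[z_t,z_t]=[p_t,p_t]+[b_t,b_t]$ and $[p_t,p_t]\ge0$, it remains to bound $[p_t,p_t]$ from above.

Let $\chi(\tau)=\ip{f(W_{\sqrt\tau})\widehat y}{\widehat y}$ for $\tau$ in a small interval $(0,\tau_0)$, and let $\Pi=I_n\oplus0$. For small $s$,
\[
 \ip{F(W_t,I+s\Pi)\widehat y}{\widehat y}=\chi\big(t^2(1+s)\big).
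\]
By Lemmas \ref{l:convex}(a) and \ref{l:diff}, $\chi$ is locally convex and differentiable on $(0,\tau_0)$. So $\chi'$ is nondecreasing, and
\[
 [p_t,p_t]=t^{-2}\ip{D(W_t)[\Pi]\widehat y}{\widehat y}=\chi'(t^2)
\]
is bounded above as $t\downarrow0$.
\end{proof}

Let $\cH_X^+$ and $\cH_X^-$ be the Hilbert spaces obtained from $(\cP(X),[\cdot,\cdot])$ and $(\cN_0(X),-[\cdot,\cdot])$ by dividing out null vectors and completing. In Lemma \ref{l:approx} the vectors $p_t$ are bounded in $\cH_X^+$, and $[p_t,p]=[z_t,p]\to[z,p]$ for $p\in\cP(X)$. So $p_t$ converges weakly to some $z_X^+\in\cH_X^+$. Likewise $b_t$ converges weakly to some $z_X^-\in\cH_X^-$. These limits are determined by
\[
 \ip{z_X^+}{p}=[z,p]\quad(p\in\cP(X)),\qquad \ip{z_X^-}{b}=-[z,b]\quad(b\in\cN_0(X)),
\]
so they depend linearly on $z$. For $z,z'\in\cV_0^n$,
\begin{equation}\label{e:split}
 [z,z']=\lim_{t\downarrow0}\big([p_t,z']+[b_t,z']\big)=\ip{z_X^+}{(z')_X^+}-\ip{z_X^-}{(z')_X^-}.
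\end{equation}
Define a seminorm on $\cV_0^n$ by $\|z\|_X^2=\|z_X^+\|^2+\|z_X^-\|^2$. If $z=p+b$ with $p\in\cP(X)$ and $b\in\cN_0(X)$, then $z_X^+=p$ and $z_X^-=b$. Hence $\cP(X)+\cN_0(X)$ is dense in $\cV_0^n$ for this seminorm, the associated Hilbert space is $\cH_X^+\oplus\cH_X^-$, and
\begin{equation}\label{e:dual}
 \|z\|_X=\sup\{|[z,z']|: z'\in\cV_0^n,\ \|z'\|_X\le1\}.
\end{equation}

\subsection{Comparing two points}
The next lemma uses a neighborhood of $X\oplus Y$ in place of a path from $X$ to $Y$. This is why $\Omega$ need not be connected.

\begin{lemma}\label{l:compare}
Let $X\in\Omega(n)$ and $Y\in\Omega(m)$. For each $n\times m$ matrix $R$ there is a constant $C$ such that $\|Rz\|_X\le C\|z\|_Y$ for all $z\in\cV_0^m$.
\end{lemma}

\begin{proof}
By linearity it suffices to treat the matrices $R_{ij}=\ve E_{ij}$, where $\ve>0$ is so small that Lemma \ref{l:signs}(d) applies to each. Let $b\in\cN_0(Y)$. For $a\in\cN_0(X)$, the vector $(a+R_{ij}b,b)$ lies in some $\cN_0(Z)$ and so is nonpositive. By \eqref{e:split},
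\[
 \|(R_{ij}b)_X^+\|^2-\|a+(R_{ij}b)_X^-\|^2-\|b\|_Y^2\le0.
\]
Letting $a$ tend to $-(R_{ij}b)_X^-$ in $\cH_X^-$ gives $\|(R_{ij}b)_X^+\|\le\|b\|_Y$. Since $\sum R_{ij}^*R_{ij}=n\ve^2I_m$, we also have $\sum[R_{ij}b,R_{ij}b]=-n\ve^2\|b\|_Y^2$. Therefore
\[
 \sum_{i,j}\|(R_{ij}b)_X^-\|^2=n\ve^2\|b\|_Y^2+\sum_{i,j}\|(R_{ij}b)_X^+\|^2\le(n\ve^2+nm)\|b\|_Y^2 .
\]
Thus each $R_{ij}$ is bounded on $\cN_0(Y)$. The same argument with the signs exchanged, using the second half of Lemma \ref{l:signs}(d), bounds it on $\cP(Y)$. So there is a $C$ such that
\[
 |[z,R_{ij}^*z']|=|[R_{ij}z,z']|\le C\|z\|_Y\|z'\|_X
\]
for $z\in\cP(Y)+\cN_0(Y)$ and $z'\in\cV_0^n$. For fixed $z'$ the left side is $\|\cdot\|_Y$-continuous in $z$, by \eqref{e:split}. The inequality therefore holds for all $z\in\cV_0^m$, and \eqref{e:dual} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:krein}]
Fix a point $Y\in\Omega$. Let $\cH$ be the Hilbert space obtained from $\cV_0$ with the seminorm $|z|=\|(z,0,\dots,0)\|_Y$. Let $X\in\Omega(n)$. Lemma \ref{l:compare}, applied to matrix units in both directions between $X$ and $Y$, shows that $\|z\|_X$ is equivalent to $(\sum|z_i|^2)^{1/2}$ on $\cV_0^n$. So, up to equivalence of norms,
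\begin{equation}\label{e:Hn}
 \cH^n=\cH_X^+\oplus\cH_X^- .
\end{equation}
In particular the form extends to $\cH$ as $[z,z']=\ip{Az}{z'}$ with $A$ bounded and selfadjoint. By \eqref{e:dual}, $A$ is bounded below, hence invertible. Give $\cH$ the equivalent inner product $\ip{|A|z}{z'}$, and let $\cH_\pm$ be the positive and negative spectral subspaces of $A$. This proves the first assertion.

By \eqref{e:Hn}, the closure of the image of $\cN_0(X)$ in $\cH^n$ is $\cH_X^-$, and there is an $\eta>0$ such that
\[
 \|z_-\|^2-\|z_+\|^2=\|z\|_X^2\ge\eta\big(\|z_-\|^2+\|z_+\|^2\big),\qquad z\in\cH_X^- .
\]
So $\cH_X^-$ is the graph of an operator $T(X)$ of norm less than $1$, defined on a closed subspace of $\cH_-^n$. Suppose $h\in\cH_-^n$ is orthogonal to that subspace. Then $[h,\cH_X^-]=0$, so $h\in\cH_X^+$ by \eqref{e:split} and \eqref{e:Hn}. Thus $-\|h\|^2=[h,h]\ge0$, and $h=0$. The subspace is therefore all of $\cH_-^n$.
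\end{proof}

\section{Plush functions are convex functions of analytic ones}\label{sec:main}
The substance of Theorem \ref{t:main-intro} is restated in the following theorem.

\begin{theorem}\label{t:main}
If a symmetric nc function $f$ on a free open set is locally bounded above and has the local Jensen property, then it satisfies condition {\rm(iii)} of Theorem \ref{t:main-intro}.
\end{theorem}

The function $q$ is constructed in Subsection \ref{ss:recipe}. Its two required properties are proved in Subsections \ref{ss:equal} and \ref{ss:holo}.

\subsection{A recipe for $q$}\label{ss:recipe}
Fix $Y\in\Omega(m)$. For $e\in\cE$, let $\widehat e=(e,0,\dots,0)\in\cE^m$, and let $\sigma e\in\cV$ be the first coordinate of $\iota_Y\widehat e$. Then $\pi\sigma e=e$. Extend the maps of Theorem \ref{t:krein} to $\cV$ by $z_\pm=(z-\sigma\pi z)_\pm$, and define $\kappa:\cV\to\cE$ by
\[
 \ip{\kappa z}{e}=\big[z-\tfrac12\sigma\pi z,\ \sigma e\big].
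\]
The right side is a bounded function of $e$ in the unit ball, by \eqref{e:form}. Expanding the form now gives, for $z,z'\in\cV^n$,
\begin{equation}\label{e:full}
 [z,z']=\ip{z_+}{z'_+}-\ip{z_-}{z'_-}+\ip{\kappa z}{\pi z'}+\ip{\pi z}{\kappa z'}.
\end{equation}

\begin{prop}\label{p:q}
For each $X\in\Omega(n)$ there is a unique bounded operator $q(X):\cH_-^n\oplus\cE^n\to\cH_+^n\oplus\cE^n$ such that
\begin{equation}\label{e:q}
 q(X)(z_-,\pi z)=(z_+,\kappa z)\qquad\text{for all }z\in\cN(X).
\end{equation}
Its upper left block is $T(X)$, and $q$ respects intertwinings.
\end{prop}

\begin{proof}
Each $z\in\cN(X)$ equals $\iota_Xy+b$, with $y=\pi z$ and $b\in\cN_0(X)$. We estimate the two terms separately.

The map $y\mapsto\kappa\iota_Xy$ is bounded, by \eqref{e:form}. For the same reason $y\mapsto[\iota_Xy-\sigma y,z']$ is continuous for each $z'\in\cV_0^n$. The functionals $[\cdot,z']$ separate the points of $\cH_+^n\oplus\cH_-^n$. So the maps $y\mapsto(\iota_Xy)_\pm$ are bounded, by the closed graph theorem.

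Next, $\|b_+\|\le\|b_-\|$ by Theorem \ref{t:krein}. To bound the $j$th coordinate $\kappa b_j$ of $\kappa b$, let $R$ be the $m\times n$ matrix $\ve E_{1j}$ with $\ve>0$ small. By Lemma \ref{l:signs}(d) there is a $Z\in\Omega$ such that $(\iota_Y\widehat e+Rb,b)\in\cN(Z)$ for all $e\in\cE$ and $b\in\cN_0(X)$. Lemma \ref{l:signs}(a) gives
\[
 \ip{f(Y)\widehat e}{\widehat e}+2\ve\re\ip{\kappa b_j}{e}+[Rb,Rb]+[b,b]\le\|f(Z)\|\,\|e\|^2 .
\]
Hence $\re\ip{\kappa b_j}{e}\le C(\|e\|^2+\|b_-\|^2)$, with $C>0$ independent of $b$ and $e$. The choice $e=\kappa b_j/(2C)$ yields $\|\kappa b_j\|\le2C\|b_-\|$.

Since $b_-=z_--(\iota_Xy)_-$, these estimates give $\|(z_+,\kappa z)\|\le C'\|(z_-,\pi z)\|$ on $\cN(X)$. By Theorem \ref{t:krein}, for each fixed $y\in\cE^n$,
\begin{equation}\label{e:dense}
 \{z_-:z\in\cN(X),\ \pi z=y\}\ \text{ is dense in }\cH_-^n .
\end{equation}
So $q(X)$ exists and is unique. Taking $y=0$ identifies its upper left block. Finally, the four maps in \eqref{e:q} act coordinatewise, so they commute with scalar matrices. Lemma \ref{l:signs}(c) and \eqref{e:dense} now show that $q$ respects intertwinings.
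\end{proof}

\subsection{Proof that $f=\varphi\circ q$}\label{ss:equal}
Write $q(X)=\smat{T&v\\ w&u}$ and fix $y\in\cE^n$. Let $z\in\cN(X)$ satisfy $\pi z=y$, and put $h=z_-$. By \eqref{e:full} and \eqref{e:q},
\[
 [z,z]=\|Th+vy\|^2-\|h\|^2+2\re\ip{wh+uy}{y}.
\]
The supremum of the left side over all such $z$ is $\ip{f(X)y}{y}$, by Lemma \ref{l:signs}(a). The supremum of the right side is $\ip{\varphi(q(X))y}{y}$, by \eqref{e:dense} and \eqref{e:max2}. Hence $f(X)=\varphi(q(X))$.

\subsection{Proof that $q$ is analytic}\label{ss:holo}
The following lemma is a one-sided variant of the standard fact that locally bounded nc functions are analytic, and its proof follows the usual one \cite{HKM,KVV14}.

\begin{lemma}\label{l:holo}
Suppose $\theta$ maps each $\Omega(n)$ to $M_n(\C)$ and respects intertwinings. If $\theta+\theta^*$ is locally bounded above, then $\theta$ is holomorphic on each $\Omega(n)$.
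\end{lemma}

\begin{proof}
The unitary orbit of a compact subset of $\Omega(n)$ is again a compact subset of $\Omega(n)$. A bound for the $(1,1)$ entry on the orbit gives a matrix bound $\theta+\theta^*\preceq CI$ on the subset.

Fix $X\in\Omega(n)$. Choose $\delta>0$ and $C$ so that, whenever $\|X'-X\|\le\delta$ and $\|H\|\le\delta$, both $X'$ and $Z=\smat{X'&H\\0&X}$ lie in $\Omega$ and $\theta(Z)+\theta(Z)^*\preceq CI$. Suppose $H=t(X'-X)$ with $t\in\C$. Then $Z\smat{I\\0}=\smat{I\\0}X'$ and $Z\smat{-tI\\ I}=\smat{-tI\\ I}X$, so
\begin{equation}\label{e:corner}
 \theta(Z)=\mat{\theta(X')&t\Delta\\0&\theta(X)},\qquad\Delta=\theta(X')-\theta(X).
\end{equation}
Let $a=\|CI-\theta(X)-\theta(X)^*\|$. Positivity of $CI-\theta(Z)-\theta(Z)^*$ gives
\[
 |t|^2\|\Delta\|^2\le(a+2\|\Delta\|)a\le(a+\|\Delta\|)^2.
\]
Taking $t=\delta/\|X'-X\|$ shows that $\Delta\to0$ as $X'\to X$. So $\theta$ is continuous in every matrix size.

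Now take $X'=X+\zeta H$ and $t=1/\zeta$ in \eqref{e:corner}. By continuity on $\Omega(2n)$, the quotient $\zeta^{-1}(\theta(X+\zeta H)-\theta(X))$ converges as $\zeta\to0$ in $\C$. Hence $\theta$ is holomorphic.
\end{proof}

We apply the lemma to the $M_n(\C)$-valued functions obtained from a block of $q$ by pairing with two vectors of its coefficient spaces. This suffices, since a weakly holomorphic operator-valued function is holomorphic in norm.

The block $T$ is bounded, so it is holomorphic. The middle factor in \eqref{e:phi} is at least $\frac12I$. Hence
\begin{equation}\label{e:bound}
 u+u^*+\tfrac12(v^*v+ww^*)\preceq f .
\end{equation}
For $e\in\cE$, viewed as a map $\C\to\cE$, the lemma therefore applies to $e^*ue$. By polarization, $u$ is holomorphic. Now \eqref{e:bound} shows that $\|v(X)y\|$ and $\|w(X)^*y\|$ are locally bounded for each $y$. So $v$ and $w$ are holomorphic as well. This completes the proof of Theorem \ref{t:main}.\qed

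\subsection{Proofs of Theorem \ref{t:main-intro} and its corollaries}

\begin{proof}[Proof of Theorem \ref{t:main-intro}]
By Lemma \ref{l:jensen} and Theorem \ref{t:main}, each of (i) and (ii) implies (iii). Assume (iii). Then $f$ is continuous, and \eqref{e:max1} presents $\ip{f(X)y}{y}$ as a supremum of pluriharmonic functions. This gives (i).

Let $Z,V$ be as in (ii) and put $X=V^*ZV$. Either $ZV=VX$ or $XV^*=V^*Z$. In both cases $q(X)=V^*q(Z)V$. So the maximum in \eqref{e:max1} for $q(X)$ and $y$ is the maximum for $q(Z)$ and $Vy$, restricted to pairs of the form $(Vk,Vh)$. This gives \eqref{e:jensen}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:analytic}]
The first statement is clear from $f=\varphi\circ q$. For the second, \eqref{e:bound} gives $u+u^*\preceq CI$ on $\bbB_\ve(Z)$. Apply the Borel--Carath\'eodory inequality to $\zeta\mapsto\ip{u(Z^{\oplus k}+\zeta H)y}{y}$, with $\|H\|<\ve$ and $\|y\|=1$. It bounds the numerical radius of $u$, and hence its norm, on $\bbB_{\ve/2}(Z)$, independently of $k$. By \eqref{e:bound}, $v$ and $w$ are bounded there too. The Schwarz lemma gives
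\[
 \|T(X)-T(Z)^{\oplus k}\|\le2\ve^{-1}\|X-Z^{\oplus k}\|.
\]
So $\sup\|T\|<1$ on $\bbB_\delta(Z)$ for some $\delta\le\ve/2$. The function $X'\mapsto q(X'^*)^*$ is an analytic nc function on $\bbB_\delta(Z^*)$. Define $\widetilde f(X,X')$ by writing out $\varphi(q(X))$ as in \eqref{e:phi} and replacing the blocks of $q(X)^*$ by those of $q(X'^*)^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:liouville}]
By the Riemann extension theorem and Liouville's theorem, $T$ is constant on each nonempty $\Omega(n)$. Its value commutes with all unitary $n\times n$ matrices, so it has the form $T_n\otimes I_n$. Direct sums show that $T_n$ does not depend on $n$; call it $T_0$. Expanding \eqref{e:phi} gives the asserted form, with the analytic functions
\[
 u+wT_0^*(I-T_0T_0^*)^{-1}v,\qquad (I-T_0T_0^*)^{-1/2}v,\qquad w(I-T_0^*T_0)^{-1/2}
\]
in the roles of $u,v,w$.
\end{proof}

\section{Plush rational functions have rational factors}\label{sec:rat}
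This section proves Theorem \ref{t:rat-intro}. Let $r$ be as in \eqref{e:real} and plush on $\Omega\subseteq\dom L$. We apply the preceding construction to $f=r$, with $\cE=\C^\ell$, and show that the resulting $q$ is rational.

\subsection{The form has finite rank}
From the definition of $F$,
\[
 F(X,G)=c^*G\big(KG-G\Lambda_B(X)-\Lambda_B(X)^*G\big)^{-1}Gc .
\]
Differentiating at $G=I$, and writing $\Delta=L(X)^{-1}$,
\begin{equation}\label{e:Drat}
 D(X)[P]=c^*P\Delta c+c^*\Delta Pc-c^*\Delta\big(KP-P\Lambda_B(X)-\Lambda_B(X)^*P\big)\Delta c .
\end{equation}
Define a linear map $\Phi:\cV\to\C^d\oplus\C^d\oplus\C^\ell$ by
\[
 \Phi(W,s,y)=\big(s\xi,\ s\Lambda_B(W)\xi,\ sy\big),\qquad \xi=L(W)^{-1}cy .
\]
It is compatible with \eqref{e:sum}. Let $\cU$ be its range. If $\Phi z=(\alpha,\beta,\gamma)$ and $\Phi z'=(\alpha',\beta',\gamma')$, then $\pi z=\gamma$, and \eqref{e:Drat} gives
\begin{equation}\label{e:ratform}
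 [z,z']=\ip{\alpha}{\beta'+c\gamma'}+\ip{\beta+c\gamma}{\alpha'}-\ip{K\alpha}{\alpha'} .
\end{equation}

\begin{lemma}\label{l:finite}
There is a linear map $\Psi$ on $\cU$ with $\Psi\Phi z=(z_-,\pi z,z_+,\kappa z)$ for all $z\in\cV$. Moreover, $\dim\cH_\pm\le d$.
\end{lemma}

\begin{proof}
If $\Phi z=0$, then $\pi z=0$ and $[z,\cV]=0$. Hence $\kappa z=0$, and $z_\pm=0$ by Theorem \ref{t:krein}. So $\Psi$ exists. In particular the dense image of $\cV_0$ in $\cH_+\oplus\cH_-$ is finite dimensional, and so it is the whole space.

Choose a subspace of $\cV_0$ that maps isomorphically onto $\cH_+$. The form is definite on it. Therefore $\Phi$ maps it injectively into $\C^d\oplus\C^d\oplus0$, and by \eqref{e:ratform} the image meets $0\oplus\C^d\oplus0$ only in $0$. Thus $\dim\cH_+\le d$. The same argument applies to $\cH_-$.
\end{proof}

\subsection{The graph of $q$}
Let $\Gamma(x)$ be the affine linear analytic pencil from $\cU$ to $\C^d$ given by
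\[
 \Gamma(x)(\alpha,\beta,\gamma)=\beta-\Lambda_B(x)\alpha .
\]

\begin{lemma}\label{l:graph}
For $X\in\Omega(n)$ we have $\Phi\,\cN(X)=\ker\Gamma(X)$. Consequently the graph of $q(X)$ is $\Psi\ker\Gamma(X)$.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta,\gamma)=\Phi(W,S,y)$. If $XS=SW$, then
\begin{equation}\label{e:N}
 \beta=\Lambda_B(X)\alpha ,
\end{equation}
which proves one inclusion. If instead $X^*S=SW^*$ and $Sy=0$, then applying $S$ to $L(W)\xi=cy$ gives
\begin{equation}\label{e:P}
 \beta=\big(K-\Lambda_B(X)^*\big)\alpha .
\end{equation}
Since $L(X)$ is invertible, \eqref{e:N} and \eqref{e:P} together force $\alpha=\beta=0$.

For $z\in\cV_0^n$ and $z_t$ as in \eqref{e:zt}, continuity of $L^{-1}$ gives $\Phi z_t\to\Phi z$. Subspaces of $\cU^n$ are closed, so
\begin{equation}\label{e:direct}
 \Phi\,\cV_0^n=\Phi\,\cN_0(X)+\Phi\,\cP(X).
\end{equation}
Now suppose $\Phi z\in\ker\Gamma(X)$. After subtracting $\iota_X\pi z\in\cN(X)$, we may assume $z\in\cV_0^n$. Write $\Phi z=\Phi b+\Phi p$ as in \eqref{e:direct}. Then $\Phi p$ satisfies both \eqref{e:N} and \eqref{e:P}, so $\Phi p=0$. This proves the other inclusion. The last assertion follows from \eqref{e:q}, \eqref{e:dense} and Lemma \ref{l:finite}.
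\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rat-intro}]
Put $a_\pm=\dim\cH_\pm\le d$. Choose orthonormal bases of $\cH_\pm$ and a basis of $\cU$. Gaussian elimination over the free skew field in $x$ gives
\[
 \Gamma=A_1\mat{I&0\\0&0}A_2
\]
with $A_1,A_2$ invertible. Fix expressions for the entries of $A_1^{\pm1}$ and $A_2^{\pm1}$. By Subsection \ref{ss:rat}, the part $\Omega'$ of $\Omega$ on which they are all defined is a free open set. For $X\in\Omega'$, the kernel of $\Gamma(X)$ is the range of the second block column of $A_2(X)^{-1}$. By Lemma \ref{l:graph}, there are thus analytic rational matrices $Q_1,Q_2$ such that
\[
 \text{graph of }q(X)=\rng\mat{Q_1(X)\\ Q_2(X)},\qquad X\in\Omega'.
\]
So $Q_1(X)$ is onto and $q(X)Q_1(X)=Q_2(X)$.

A rational row vector that annihilates $Q_1$ vanishes on a free open set, and so is zero. Hence $Q_1$ has a right inverse $Q_1^\sharp$ over the free skew field. The analytic rational matrix $\widetilde q=Q_2Q_1^\sharp$ agrees with $q$ on the part $\Omega''$ of $\Omega'$ where $Q_1^\sharp$ is defined. Therefore $r=\varphi\circ\widetilde q$ on a free open set, and hence as rational functions. If $X\in\Omega\cap\dom\widetilde q$, then some $X^{\oplus k}$ is a limit of points of $\Omega''$. So $\widetilde q(X)=q(X)$ by continuity, and the upper left block of $\widetilde q(X)$ has norm less than $1$.

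For the converse, $\{X\in\dom q:\|T(X)\|<1\}$ is a free open set, and so is its intersection with $\dom L$. On that intersection $r$ is plush, by Theorem \ref{t:main-intro}.
\end{proof}

\begin{rem}\label{r:origin}
If $0\in\Omega(1)$, then $\widetilde q$ has an expression that is regular at $0$. Indeed, by \eqref{e:direct} the solutions of \eqref{e:N} and of \eqref{e:P} in $\Phi\,\cV_0^n$ form complementary subspaces. Their dimensions are upper semicontinuous in $X$ and have constant sum, so they are locally constant. The first of these dimensions is $\dim\ker\Gamma(X)-n\ell$. Hence $\rank\Gamma(X)=n\rank\Gamma(0)$ near $0\in M_n(\C)^\gv$. One can therefore parametrize $\ker\Gamma$ near $0$ by pivoting on a maximal invertible submatrix of $\Gamma(0)$, and then obtain $Q_1^\sharp$ from a maximal invertible submatrix of $Q_1(0)$. After the argument of $\varphi$ is translated by $q(0)$, this recovers the factorization of \cite{DHKMV}.
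\end{rem}

\end{document}
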